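\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Search for excited leptons and their spin beyond the kinematic limit at linear colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Single production in $e^+e^-$ collisions can reveal an excited electron, and tell spin 3/2 from spin 1/2, only for masses $m^*<\sqrt s$. We show that the spin remains measurable for $m^*>\sqrt s$, in the reaction $e^+e^-\to\gamma\gamma$. We work at lowest order in the standard model couplings and assume the usual dispersion relation for nearly forward Compton scattering. The normalized interference with QED, taken at fixed $\zeta=2stu/(s^2+t^2+u^2)$, then falls with energy for every spin-1/2 state and rises for every state of spin 3/2 or higher. This holds for all masses above $\sqrt s$, all chirality-conserving couplings and any number of states, with no expansion in $s/m^{*2}$. For a single state, three angles at one energy and one angle at a second energy fix the mass, both helicity widths and the spin, however large it is. One energy is never enough. In a Born-level estimate, any spin-3/2 electron with $\Gamma(e^*\to e\gamma)=\alpha m^*/4$ can be detected up to 6--7 TeV at a 3 TeV collider.
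\end{abstract}
\maketitle

\section{Introduction}

If leptons have a substructure \cite{Terazawa}, they should have excited states. Besides spin-1/2 excitations one expects states of spin 3/2 \cite{Lopes} and above, as for the nucleon. The spin of such a state would be among the first clues to the binding dynamics.

Single production of spin-3/2 leptons was studied in \cite{Almeida}. Cakir and Ozansoy \cite{CO} calculated it for three currents, included the backgrounds, and proposed the production angle as a way to separate spin 3/2 from spin 1/2. Later work treated gauge-invariant operators and hadron colliders \cite{Abdullah,Criado}. Model-independent spin analyses use decay correlations \cite{Choi,Boudjema}. All these methods need the particle to be produced, so at a linear collider they stop at $m^*=\sqrt s$.

A heavier state can still be exchanged in $e^+e^-\to\gamma\gamma$. This has been calculated for spin 1/2 \cite{Vachon} and for two particular spin-3/2 Lagrangians \cite{Walsh}. The spin-3/2 predictions depend on the off-shell form of the vertex \cite{Nath}, which can add contact terms as large as the signal. The closest earlier work is that of Gu, Wang and Zhang \cite{Gu}. They showed from a dispersion relation \cite{Adams} that the leading, dimension-eight, correction to this reaction is positive. That correction has the same form for every spin. The idea that the sign of a low-energy quantity can reveal a spin is known from dimension-six sum rules, which separate scalar from vector exchange \cite{Remmen,Bresciani}.

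The present limits make the region $m^*>\sqrt s$ important. For production through contact interactions with scale $\Lambda=m^*$, CMS excludes spin-1/2 excited electrons below 3.9 TeV in the $ee\gamma$ channel and below 5.6 TeV in the $eejj$ channel \cite{CMS}. These limits are model dependent, but they lie above the energies of the ILC (0.5 TeV) and CLIC (3 TeV).

In this study we extend the spin discrimination of \cite{CO} to $m^*>\sqrt s$ and to arbitrary spin and couplings. Section II describes the couplings and states our assumptions. Section III gives the cross section, the spin test and the attainable masses. The dispersive representation used there follows standard methods \cite{Martin,deRham}. The new results are the statements (A), (B) and (C) drawn from it. Their proofs are in the Appendix.

\section{Phenomenological Currents}

We neglect the electron mass, write $m$ for $m^*$, and set $g_e^2=4\pi\alpha$. In the decay $e^*\to e\gamma$ the angular momentum along the decay axis has modulus $\lambda=1/2$ or $\lambda=3/2$. For each electron chirality $\chi=L,R$, a state of spin $J$ therefore has two partial widths $\Gamma_{1/2}$ and $\Gamma_{3/2}$, with $\Gamma_{3/2}=0$ if $J=1/2$. Their sum is the radiative width $\Gamma_\gamma$. We leave these widths free, so that all on-shell photon couplings are covered.

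Three conserved currents serve as examples:
\begin{align}
J_{1/2}^\mu&=\frac{g_ef_\gamma}{2\Lambda}\,\bar u(k)\,i\sigma^{\mu\nu}q_\nu(1-\gamma_5)\,u(p),\\
J_3^\mu&=\frac{g_e}{\Lambda^2}\,\bar u(k)\,q_\rho\, i\sigma^{\mu\nu}q_\nu(c_V-c_A\gamma_5)\,u^\rho(p),\\
J_4^\mu&=\frac{g_e}{\Lambda}\,\bar u(k)\,(\gamma\cdot q\,g^{\mu\rho}-\gamma^\mu q^\rho)(c_V-c_A\gamma_5)\,u_\rho(p).
\end{align}
Here $q=p-k$ and $u^\rho$ is the Rarita--Schwinger spinor. The first two currents are those of \cite{CO}. The currents $J_1$ and $J_2$ of that paper are not separately conserved for a photon, and $J_4$ is their conserved combination, also used in \cite{Walsh,Abdullah}.

In the rest frame, $q_\rho u^\rho$ vanishes for spin projection $\pm3/2$, so $J_3$ has only $\lambda=1/2$. The two terms of $J_4$ cancel for projection $\pm1/2$, so it has only $\lambda=3/2$. The widths are given in Table \ref{t1}, together with
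\begin{equation}
\eta=\frac{4\Gamma_\gamma}{\alpha m}.
\end{equation}
The $J_3$ width agrees with the massless limit of Eq.~(8) of \cite{CO}, and is twice their Eq.~(11).

\begin{table}[h]
\caption{Radiative widths. The last column is for $\Lambda=m$, $|f_\gamma|=1$ and $c_V=c_A=0.5$.}\label{t1}
\begin{tabular}{l|c|c|c|c}\hline
Current & $J$ & $\lambda$ & $\Gamma_\gamma$ & $\eta$\\\hline
$J_{1/2}$ & 1/2 & 1/2 & $\alpha f_\gamma^2m^3/(4\Lambda^2)$ & 1\\
$J_3$ & 3/2 & 1/2 & $\alpha(c_V^2+c_A^2)m^5/(24\Lambda^4)$ & 1/12\\
$J_4$ & 3/2 & 3/2 & $\alpha(c_V^2+c_A^2)m^3/(8\Lambda^2)$ & 1/4\\\hline
\end{tabular}
\end{table}

We do not continue these currents off shell. We neglect loops of standard model particles and make three assumptions about the $ee\gamma\gamma$ amplitudes.
\begin{enumerate}
\item[(i)] Electron chirality is conserved, so each state couples to $e_L$ or to $e_R$. This is the usual way to protect the electron magnetic moment \cite{Brodsky}.
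\item[(ii)] All new states in these amplitudes have $m^2\ge s_0$. After the spinor factors and the QED term are removed, the amplitudes are analytic near the region $t,u\le0$, $s=-t-u<s_0$.
\item[(iii)] There is an $\epsilon>0$ such that, for fixed $0\le s<\epsilon$, these functions are analytic in $t$ apart from the cuts $t\ge s_0$ and $u\ge s_0$. The partial-wave series of their discontinuities converge, and the full amplitudes grow more slowly than $t^2$.
\end{enumerate}
Assumptions (ii) and (iii) are the standard input of positivity bounds \cite{Adams,deRham}. The number $\epsilon$ may be arbitrarily small. Neutral states of spin 0 or 1 do not contribute to these amplitudes and may be light. A ``state'' may be a narrow resonance or part of a continuum, in which case the sums below are integrals.

\section{Cross Sections}

Consider first Compton scattering with squared energy $t$, squared momentum transfer $s$ and angle $\Theta$, so that $\cos^2(\Theta/2)=1+s/t$. For each chirality, crossing expresses the two helicity-preserving amplitudes through one function:
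\begin{gather}
\mathcal M_{1/2}=t^2\cos\tfrac\Theta2\;\mathcal F_\chi(t,u),\qquad
\mathcal M_{3/2}=t^2\cos^3\tfrac\Theta2\;\mathcal F_\chi(u,t),\\
\mathcal F_\chi(t,u)=\frac{2g_e^2}{tu}+F_\chi(t,u).
\end{gather}
The first term of $\mathcal F_\chi$ is QED, with forward amplitude $-2g_e^2$ \cite{Gu}. The partial-wave series is $\mathcal M_\lambda=16\pi\sum_J(2J+1)a^J_\lambda d^J_{\lambda\lambda}(\Theta)$ \cite{JW}. Here $d^J_{\lambda\lambda}=\cos^{2\lambda}(\Theta/2)P_{J\lambda}(s/t)$, with
\begin{equation}\label{P}
P_{J\lambda}(y)=\sum_k\binom{J-\lambda}{k}\binom{J+\lambda}{k}y^k(1+y)^{J-\lambda-k}.
\end{equation}
These polynomials have positive coefficients. For example, $P_{\frac12\frac12}=P_{\frac32\frac32}=1$, $P_{\frac32\frac12}=1+3y$ and $P_{\frac52\frac32}=1+5y$.

A resonance contributes $m\Gamma_\lambda/(m^2-t)$ to $a^J_\lambda$. By (iii), $F_\chi$ vanishes at large $t$, so Cauchy's formula gives
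\begin{gather}
F_\chi(t,u)=\sum_{i\in\chi}\left[\frac{G_{i,1/2}P_{J_i,1/2}(y_i)}{m_i^2-t}+\frac{G_{i,3/2}P_{J_i,3/2}(y_i)}{m_i^2-u}\right],\label{F}\\
G_{i\lambda}=\frac{16\pi(2J_i+1)\Gamma_{i\lambda}}{m_i^3}\ge0,\qquad y_i=\frac{s}{m_i^2}.
\end{gather}
For a continuum, $G_{i\lambda}$ is replaced by $16(2J+1)\,{\rm Im}\,a^J_\lambda\,dm^2/m^4$, which is non-negative by unitarity. Equation (\ref{F}) is first obtained for $s<\epsilon$. Part 1 of the Appendix extends it to all $t,u\le0$ with $s<s_0$. It contains no off-shell parameter.

We now turn to $e^+e^-\to\gamma\gamma$ at angle $\theta$. The amplitudes with opposite photon helicities have squared moduli $t^3u\,\mathcal F_\chi(t,u)^2$ and $u^3t\,\mathcal F_\chi(u,t)^2$. Let $R$ be the unpolarized differential cross section divided by
\begin{equation}
\frac{d\sigma_{\rm QED}}{d\cos\theta}=\sigma_0\frac{1+\cos^2\theta}{1-\cos^2\theta},\qquad \sigma_0=\frac{2\pi\alpha^2}{s},\qquad 0\le\cos\theta<1.
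\end{equation}
The interference term in $R$ is
\begin{equation}\label{I}
I=\frac{s^2\sin^2\theta}{32\pi\alpha}K,\qquad K=\sum_\chi\frac{t^2F_\chi(t,u)+u^2F_\chi(u,t)}{t^2+u^2}.
\end{equation}
Inserting Eq.~(\ref{F}) gives
\begin{equation}\label{K}
K=\sum_{i,\lambda}G_{i\lambda}P_{J_i\lambda}(y_i)\,k_\lambda(m_i),\qquad
k_{1/2}=\frac{m^2+\xi}{D},\quad k_{3/2}=\frac{m^2+s-\xi}{D},
\end{equation}
where
\begin{equation}
x=\frac{tu}{s^2}=\frac{\sin^2\theta}{4},\qquad \xi=\frac{sx}{1-2x},\qquad D=m^4+m^2s+s^2x.
\end{equation}
As a check, the current $J_{1/2}$ has $G=2g_e^2f_\gamma^2/\Lambda^2$, and the resulting cross section coincides with Eq.~(5) of \cite{Vachon}, including its quadratic term.

The rest of $R$ consists of squared new amplitudes, including those with equal photon helicities. Part 4 of the Appendix shows that, for any spectrum,
\begin{equation}\label{rem}
\tfrac14I^2\le R-1-I\le\tfrac34I^2 .
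\end{equation}
The measured cross section therefore determines $K$ with a relative ambiguity of about $\pm I/4$, without any choice of model.

The angular distribution alone cannot give the spin, because in Eq.~(\ref{K}) the spin enters only through a factor independent of $\theta$.

\medskip\noindent
\textbf{(A)} \emph{At one energy, the function $K(\theta)$ of any state is reproduced exactly by a state of the same mass and of any chosen spin $J\ge3/2$.}
\medskip

It suffices to rescale the two widths so that the products $G_\lambda P_{J\lambda}(y)$ are unchanged. In particular, a spin-3/2 electron with the current $J_3$ and width $\Gamma_\gamma/[2(1+3y)]$ has exactly the cross section of a spin-1/2 electron of width $\Gamma_\gamma$.

Two energies must therefore be compared, and the angles must be matched correctly. At a fixed angle of $90^\circ$, for instance, $J_{1/2}$ and $J_4$ both give $K\propto1/(m^2+s/2)$. We compare the two runs at equal values of
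\begin{equation}
\zeta=\frac{2stu}{s^2+t^2+u^2}=\frac{s\sin^2\theta}{3+\cos^2\theta}.
\end{equation}
This variable also appears in crossing-symmetric dispersion relations \cite{AK}. For $s_1<s_2<s_0$ and $0<\zeta\le s_1/3$, define
\begin{equation}
r=\frac{K(s_2,\zeta)}{K(s_1,\zeta)}.
\end{equation}
Our main result is the following.

\medskip\noindent
\textbf{(B)} \emph{At fixed $\zeta$, the contribution to $K$ of every spin-1/2 state decreases strictly with $s$. The contribution of every state with $J\ge3/2$ increases strictly with $s$, as long as $s<m^2$. Hence, for any spectrum with $K\neq0$:}
\begin{itemize}
\item \emph{if $r\ge1$, there is an excited electron of spin at least 3/2;}
\item \emph{if $r\le1$, there is an excited electron of spin 1/2;}
\item \emph{if $r<1$, some spin-1/2 state has}
\begin{equation}\label{mass}
m^2\le\frac{r\,(s_2-\xi_2)-s_1/2}{1-r},\qquad \xi_2=\frac{s_2\zeta}{s_2-\zeta}.
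\end{equation}
\end{itemize}

The dividing value $r=1$ does not depend on masses, widths or chiralities. Since the monotonicity holds at each $\zeta$, the test may be applied after averaging $K$ with any non-negative weight in $\zeta$ common to both runs. A dimension-eight contact term of either sign adds a constant to $K$, and so does not affect $K(s_2,\zeta)-K(s_1,\zeta)$.

The mass condition in (B) is sharp: for the current $J_3$ at $90^\circ$, the slope changes sign exactly at $m^2=s$. The test thus begins where single production ends. Table \ref{t2} gives an example. For its spin-1/2 entry, Eq.~(\ref{mass}) gives $m\le4.04$ TeV, against the true value of 4 TeV.

\begin{table}[h]
\caption{The ratio $r$ for $m=4$ TeV, $\sqrt{s_2}=3$ TeV, $s_1=s_2/2$ and $\zeta=s_1/3$. The angles are $\cos\theta_1=0$ and $\cos\theta_2=0.655$. A mixture of the two helicities lies between the two rows.}\label{t2}
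\begin{tabular}{l|c|c|c}\hline
 & $J=1/2$ & $J=3/2$ & $J=5/2$\\\hline
$\lambda=1/2$ & 0.79 & 1.15 & 1.69\\
$\lambda=3/2$ & -- & 1.03 & 1.63\\\hline
\end{tabular}
\end{table}

If only one state contributes, the same data identify it completely.

\medskip\noindent
\textbf{(C)} \emph{For a single state, the values of $K$ at three different $\sin^2\theta$ at energy $s_1$, together with one value at $s_2>s_1$, determine $m$, $J$, $\Gamma_{1/2}$ and $\Gamma_{3/2}$ uniquely. No upper limit on $J$ is needed.}
\medskip

Four values are the natural minimum for four unknowns, and by (A) the second energy cannot be avoided.

We finally estimate the attainable masses. The kernels $k_{1/2}$ and $k_{3/2}$ are weighted averages of $1/(m^2-t)$ and $1/(m^2-u)$, so convexity gives
\begin{equation}\label{jensen}
k_{1/2}\ge\frac1{m^2+s-\xi}\ge\frac1{m^2+s},\qquad k_{3/2}\ge\frac1{m^2+\xi}\ge\frac1{m^2+s/2}.
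\end{equation}
For $J\ge3/2$, a termwise comparison in Eq.~(\ref{P}) gives $P_{J,1/2}\ge(1+y)P_{J,3/2}$. All terms of Eq.~(\ref{K}) are positive, so one state guarantees $R-1\ge A\sin^2\theta$ whatever else is present, with
\begin{equation}\label{A}
A=\begin{cases}
\eta y^2/[4(1+y)], & J=1/2,\\
(2J+1)\,\eta y^2P_{J,3/2}(y)/[4(2+y)], & J\ge3/2,\ \text{any coupling},\\
\eta y^2(1+3y)/[2(1+y)], & \text{current } J_3 .
\end{cases}
\end{equation}

We accept events with $\cos\theta<0.9$ and give each the weight $\sin^2\theta$. For an integrated luminosity $L$, the QED background has weighted sum $L\sigma_0n_1$ and variance $L\sigma_0n_2$, where
\[
n_1=\int_0^{0.9}(1+c^2)\,dc=1.143,\qquad n_2=\int_0^{0.9}(1-c^4)\,dc=0.782 .
\]
The signal adds at least $AL\sigma_0n_2$. With a relative normalization error $\Delta$, the expected significance is
\begin{equation}\label{SS}
SS\ge A\left[\frac1{L\sigma_0n_2}+\Big(\frac{n_1\Delta}{n_2}\Big)^2\right]^{-1/2}.
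\end{equation}
Table \ref{t3} lists the masses at which the right side equals 3, the criterion of \cite{CO}. We use $\alpha=1/137$, so that $\sigma_0=521$ fb at the ILC and 14.5 fb at CLIC. The first luminosity is that of \cite{CO}, and the other two are those of \cite{Gu}. These are Born-level estimates with unit efficiency. The spin-1/2 row is based on a known cross section and is included for comparison.

\begin{table}[h]
\caption{Mass reach in TeV, rounded down, for $\Delta=0$ and (in parentheses) $\Delta=0.5\%$. The first row is the limit on single production for any coupling.}\label{t3}
\begin{tabular}{l|c|c|c}\hline
 & ILC, 0.2 ab$^{-1}$ & ILC, 4 ab$^{-1}$ & CLIC, 5 ab$^{-1}$\\\hline
Kinematic limit & 0.5 & 0.5 & 3\\\hline
$J=1/2$, $\eta=1$ & 1.04 (0.82) & 1.56 (0.85) & 5.9 (4.9)\\
$J_3$, $\eta=1/12$ & 0.78 (0.65) & 1.10 (0.67) & 4.5 (3.9)\\
$J_4$, $\eta=1/4$ & 0.89 (0.71) & 1.32 (0.73) & 5.1 (4.2)\\
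Any $J=3/2$, $\eta=1$ & 1.28 (1.03) & 1.89 (1.06) & 7.3 (6.1)\\
Any $J=5/2$, $\eta=1$ & 1.58 (1.32) & 2.22 (1.35) & 9.1 (7.8)\\\hline
\end{tabular}
\end{table}

At CLIC with $\Delta=0$, every spin-3/2 state with $\Gamma_\gamma/m>7\times10^{-5}$ is detectable beyond $\sqrt s$. For the weak couplings $c_V=c_A=0.05$, also considered in \cite{CO}, the kinematic limit is not passed.

Measuring the spin needs a larger signal than detecting the state. In Table \ref{t2} the two classes differ by at least 0.24 in $r$, so a three standard deviation separation requires $K(s_1,\zeta)$ to about 8\% or better. With 5 ab$^{-1}$ at the lower energy, Eq.~(\ref{SS}) gives $SS\approx5\eta$ for spin 1/2. As a rough guide, one then needs $\eta\gtrsim3$, that is $\Gamma_\gamma/m\gtrsim0.5\%$.

\section{Conclusion}

The spin of an excited electron can be found without producing it. At fixed $\zeta$, the normalized diphoton excess falls with energy for spin 1/2 and rises for every higher spin. The rule covers all masses above $\sqrt s$ and any number of states. A falling excess also bounds the mass of a spin-1/2 state from above, and a single state is fixed completely by four measurements. The method complements that of \cite{CO}, which remains the appropriate one below $\sqrt s$ and for states with no photon coupling.

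The results rest on assumptions (i)--(iii). For example, the exchange of a lone neutral spin-2 particle grows as $t^2$ and violates (iii), so the conclusions apply only to a completion that softens this growth. Electroweak corrections, beamstrahlung and detector effects are not included and would be needed in an experimental analysis. The same formulas apply to excited muons at a muon collider.

\section{Appendix}

\noindent\textbf{1. Range of Eq.~(\ref{F}).} We use positivity to enlarge the domain, in the manner of Martin \cite{Martin}. Put
\[
\Phi(s)=\frac{F_\chi(-s/2,-s/2)}{s_0-s/2}.
\]
For $0\le s<\epsilon$,
\begin{equation}\label{Phi}
\Phi(s)=\sum_{i,\lambda}\frac{G_{i\lambda}P_{J_i\lambda}(s/m_i^2)}{m_i^2+s_0}\sum_{k\ge0}\left[\frac1{s_0^{k+1}}+\frac{(-1)^k}{m_i^{2k+2}}\right]\Big(\frac s2\Big)^k .
\end{equation}
Since $m_i^2\ge s_0$, all coefficients are non-negative. The sums may therefore be interchanged, and $\Phi$ has a Taylor series with non-negative coefficients.

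Pringsheim's theorem \cite{Titchmarsh} states that such a series is singular at the positive real point of its circle of convergence. By (ii), $\Phi$ is analytic along $[0,s_0)$, so the radius is at least $s_0$. Interchanging the sums again gives
\begin{equation}\label{conv}
\sum_{i,\lambda}G_{i\lambda}P_{J_i\lambda}(s/m_i^2)/m_i^2<\infty\qquad(0\le s<s_0).
\end{equation}
Because $|P_{J\lambda}(y)|\le P_{J\lambda}(|y|)$, the right side of Eq.~(\ref{F}) converges uniformly in a complex neighborhood of each point with $t,u\le0$ and $s<s_0$. Both sides are analytic there and agree for $s<\epsilon$. They therefore agree throughout.

\medskip
\noindent\textbf{2. Proof of (B).} At fixed $\zeta$ we have $x=\zeta/(s+\zeta)$, $\xi=s\zeta/(s-\zeta)$ and $s^2x=s^2\zeta/(s+\zeta)$. Write $M=m^2$, let a prime denote $d/ds$ at fixed $\zeta$ and $M$, and choose units with $s=1$ after differentiating. Then $M>1$, $0<x\le1/4$, and
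\begin{equation}
\xi'=-\xi^2,\qquad D=M^2+M+x,\qquad D'=M+x+x^2 .
\end{equation}

\emph{Spin 1/2.} Here $P=1$, and
\begin{equation}\label{d12}
-(\ln k_{1/2})'=\frac{\xi^2}{M+\xi}+\frac{M+x+x^2}{M^2+M+x}>0 .
\end{equation}

\emph{Spin $J\ge3/2$ with $\lambda=3/2$.} We find
\begin{align}
D^2k_{3/2}'&=(1+\xi^2)D-(M+1-\xi)(M+x+x^2)\nonumber\\
&=\xi^2D+M(\xi-x-x^2)+x(\xi-x)+\xi x^2 .
\end{align}
This is positive, since $\xi=x/(1-2x)\ge x+2x^2$. The factor $P_{J,3/2}$ is non-decreasing, so the product increases.

\emph{Spin $J\ge3/2$ with $\lambda=1/2$.} Write $P_{J,1/2}=\sum_kb_ky^k$, where $b_k\ge0$, $b_0=1$ and $b_1=(J-\frac12)(J+\frac32)\ge3$. Then
\[
(1+3y)\frac{dP}{dy}-3P=b_1-3+\sum_{k\ge1}\big[(k+1)b_{k+1}+3(k-1)b_k\big]y^k\ge0 .
\]
Hence $(\ln P)'\ge3/(M+3)$.

Both terms in Eq.~(\ref{d12}) increase with $x$. For the first this is clear, and the $x$-derivative of the second has numerator $M^2+2x(M^2+M)+x^2$. Their sum is therefore at most its value at $x=1/4$, $\xi=1/2$, and
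\begin{equation}
(\ln Pk_{1/2})'\ge\frac3{M+3}-\frac{5M/4+7/16}{(M+1/2)^2}=\frac{(M-1)(28M+9)}{4(M+3)(2M+1)^2}>0 .
\end{equation}
The first inequality is an equality for $J=3/2$ at $90^\circ$, which shows that the condition $M>1$ is sharp. The first two conclusions of (B) follow by summing over states.

For the mass bound, let $K_i$ be the contribution of state $i$. Since $\sum_i[K_i(s_2)-rK_i(s_1)]=0$, some state has $K_i(s_2)\le rK_i(s_1)$ with $K_i\neq0$. If $r<1$, this state has spin 1/2.

At fixed $s$, the kernel $k_{1/2}$ increases with $x$. Indeed, for $s=1$ its $x$-derivative has numerator $D/(1-2x)^2-M-\xi$, which is positive because $D>M+x$. Thus $k_{1/2}\le1/(m^2+s/2)$. Together with Eq.~(\ref{jensen}) this gives
\[
r\ge\frac{m^2+s_1/2}{m^2+s_2-\xi_2},
\]
which is Eq.~(\ref{mass}).

\medskip
\noindent\textbf{3. Proof of (C).} At $s=s_1$ put $B_\lambda=G_\lambda P_{J\lambda}(y)$, with $B_{3/2}=0$ for $J=1/2$. Then
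\begin{equation}
(1-2x)K=\frac{B_{1/2}[M(1-2x)+sx]+B_{3/2}[(M+s)(1-2x)-sx]}{M^2+Ms+s^2x}.
\end{equation}
This is a ratio of two linear functions of $x$. Two such ratios that agree at three points are identical, so the data fix the function.

At the zero $x=-M(M+s)/s^2$ of the denominator, the numerator equals
\[
\frac{2M+s}{s^2}\big[M^2B_{1/2}+(M+s)^2B_{3/2}\big]>0 .
\]
The pole is therefore not cancelled, and its position fixes $M$. The values of the numerator at $x=0$ and $x=1/2$ then fix $B_{1/2}$ and $B_{3/2}$.

At the second energy,
\begin{equation}\label{second}
K=\sum_\lambda B_\lambda\,\frac{P_{J\lambda}(s_2/M)}{P_{J\lambda}(s_1/M)}\,k_\lambda ,
\end{equation}
and only $J$ is unknown. By Eq.~(\ref{P}), $P_{J\lambda}=(1+y)^{J-\lambda}\sum_kC^J_kz^k$, where $z=y/(1+y)$ and $C^J_k=\binom{J-\lambda}k\binom{J+\lambda}k$. The ratio
\[
\frac{C_k^{J+1}}{C_k^J}=\frac{(J+1)^2-\lambda^2}{(J+1-k)^2-\lambda^2}
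\]
increases with $k$. The $z$-derivative of $\sum_kC_k^{J+1}z^k/\sum_kC_k^Jz^k$ thus has the positive numerator
\[
\sum_{k>l}(k-l)\big(C_k^{J+1}C_l^J-C_l^{J+1}C_k^J\big)z^{k+l-1}.
\]
It follows that $P_{J+1,\lambda}/P_{J\lambda}$ increases strictly with $y$. The right side of Eq.~(\ref{second}) is then strictly increasing in $J$, which fixes $J$. The widths follow from $B_\lambda$.

\medskip
\noindent\textbf{4. Proof of Eq.~(\ref{rem}).} Fix a chirality and let $K_\chi$ be its part of $K$. Define
\[
\delta=\frac{tuF_\chi(t,u)}{2g_e^2},\quad \tilde\delta=\frac{tuF_\chi(u,t)}{2g_e^2},\quad w=\frac{t^2}{t^2+u^2},\quad \delta_\chi=w\delta+(1-w)\tilde\delta=\frac{tuK_\chi}{2g_e^2}.
\]
Then $R=(R_L+R_R)/2$ and $I=\delta_L+\delta_R$, with
\begin{equation}
R_\chi=(1+\delta_\chi)^2+w(1-w)(\delta-\tilde\delta)^2+Q .
\end{equation}
Here $Q\ge0$ comes from the two amplitudes with equal photon helicities.

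Write $c=|\cos\theta|$. For each state,
\[
\left|\frac1{M-t}-\frac1{M-u}\right|=\frac{sc}{D}\le\frac{Mc}{D}\le c\,k_\lambda .
\]
Hence $|\delta-\tilde\delta|\le c\,\delta_\chi$. We also have $w(1-w)=(1-c^2)^2/[4(1+c^2)^2]$.

Each equal-helicity amplitude has modulus $s\sqrt{tu}\,|H(t,u)|$, where $H$ is odd under $t\leftrightarrow u$ by Bose symmetry. In the Compton channel it involves
\[
d^J_{-3/2,1/2}=\pm\sin^2\tfrac\Theta2\cos\tfrac\Theta2\;p_J(y).
\]
The polynomial $p_J$ is a positive multiple of the Jacobi polynomial $P^{(2,1)}_{J-3/2}(1+2y)$ and has positive coefficients. By (iii), $H/(t-u)$ vanishes at large $t$, so
\begin{equation}\label{H}
H=(t-u)\sum_{i\in\chi}\frac{h_i\,p_{J_i}(y_i)}{D_i},\qquad |h_i|^2=G_{i,1/2}G_{i,3/2}.
\end{equation}

For $y>0$ the angle $\Theta$ is imaginary, and $d^J=\exp(-i\Theta J_y)$ is a positive Hermitian matrix. The Cauchy--Schwarz inequality for its entries reads
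\[
y^2p_J^2\le(1+y)P_{J,1/2}P_{J,3/2}.
\]
With Eq.~(\ref{conv}), this bound extends Eq.~(\ref{H}) from $s<\epsilon$ to $s<s_0$, exactly as in Part 1. Moreover $(M+\xi)(M+s-\xi)\ge M^2(1+y)$, so
\[
\frac{s|h|\,p_J}{D}\le\sqrt{G_{1/2}P_{J,1/2}k_{1/2}\;G_{3/2}P_{J,3/2}k_{3/2}}\le\frac12\sum_\lambda G_\lambda P_{J\lambda}k_\lambda .
\]
Summing over states gives $s|H|\le|t-u|K_\chi/2$. We add the two squared amplitudes and divide by the QED value $4g_e^4(t^2+u^2)/(tu)$, which gives $Q\le\delta_\chi^2c^2/(1+c^2)$. Therefore
\[
0\le R_\chi-(1+\delta_\chi)^2\le\delta_\chi^2\left[\frac{c^2}{1+c^2}+\frac{c^2(1-c^2)^2}{4(1+c^2)^2}\right]\le\frac{\delta_\chi^2}2 .
\]
Thus $R-1-I$ lies between $\frac12(\delta_L^2+\delta_R^2)$ and $\frac34(\delta_L^2+\delta_R^2)$. Since $\delta_L,\delta_R\ge0$, we have $I^2/2\le\delta_L^2+\delta_R^2\le I^2$, and Eq.~(\ref{rem}) follows.

\end{document}
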